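\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{deftn}{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Short Proof of the Optimal Age Scaling\\ of Threshold-ALOHA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \textit{threshold-ALOHA}, each of $n$ sources is silent while its Age of Information (AoI) is below a threshold $\Gamma$, and otherwise transmits with probability $\tau$ in each slot. Yavascan and Uysal found that the optimal average AoI scales as $1.4169n$, with $\Gamma=2.21n$ and $\tau=4.69/n$. We give a short, self-contained proof of this scaling law. One exact balance equation for the age replaces their pivoted Markov chain and asymptotic independence argument, and one application of Laplace's method replaces their separate single peak and double peak analyses. We also prove optimality over all parameter sequences, and convergence of the optimal parameters, using convexity in place of a numerical search. The resulting bounds correct the last printed digit of each constant: the rounded values are $1.4168$, $2.20$ and $4.68$.
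\end{abstract}

\begin{IEEEkeywords}
Slotted ALOHA, threshold-ALOHA, Age of Information, rate conservation, Laplace's method
\end{IEEEkeywords}

\section{Introduction}

Age of Information (AoI) measures how old a receiver's latest knowledge of a source is \cite{kaul}. When $n$ sources share a collision channel by slotted ALOHA, the best average AoI is asymptotically $en$ \cite{yates}. Atabay, Uysal and Kaya \cite{atabay} proposed to silence the sources whose age is below a threshold, and observed numerically that this roughly halves the AoI. The main theorem of Yavascan and Uysal \cite[Thm.~4]{YU} gives the optimal parameters and the optimal AoI of this policy, now called threshold-ALOHA, in a large network.

The difficulty is that the age of a source is correlated with the number of its competitors. The argument of \cite{YU} studies the distribution of that number conditionally on each value of the age. Our starting point is that the mean age requires much less. In steady state, the expected growth of the age equals its expected drop. This identity holds whatever the correlations are, and it determines the mean age once the fraction of active sources concentrates.

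\subsection{Main Contributions}
\begin{itemize}
\item We express the average AoI through an exact balance equation, valid for every network size (Lemma~\ref{lem:age}).
\item We combine this equation with the distribution of the number of active sources (Lemma~\ref{lem:law}) to obtain the limiting AoI (Theorem~\ref{thm:limit}). These three short proofs replace the whole argument of \cite{YU} up to its final numerical search.
\item We replace that search by a proof (Theorem~\ref{thm:main}). It rules out all other scalings of $\Gamma$ and $\tau$, shows that the limiting optimizer is unique, and bounds the constants using one reference point. The two appendices serve only this step.
\end{itemize}

\subsection{Related Work}

\paragraph{\textbf{Comparison to \cite{YU}}}
The formula in Lemma~\ref{lem:law}, the function $f$ in (\ref{eq:f}), the integral test that selects between two peaks, and the limiting AoI formula are due to \cite{YU}. We prove everything we use. Our proof of Lemma~\ref{lem:law} is their balance argument, shortened by working with binary words. We need no pivoted or augmented chain, no induction over ages, no asymptotic independence, and no case distinction on the number of peaks. The $n^{-1/3}$ concentration rate and the extension to exogenous arrivals in \cite{YU} are not part of the main theorem, and we do not treat them.

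\paragraph{\textbf{Comparison to other analyses}}
The pivot method was reused for a mini-slotted variant in \cite{mista}. The short derivations in \cite{chen20} and, recently, \cite{chen26} assume independence between sources as an approximation. We know of no earlier proof that avoids the pivot method.

\paragraph{\textbf{Tools}}
Our tools are classical. Lemma~\ref{lem:age}(iii) is a rate conservation law \cite{miyazawa}; similar moment balances underlie the stochastic hybrid systems approach to AoI \cite{shs}. Lemma~\ref{lem:law} resembles the steady state solution of closed queueing networks with delays \cite{posner}. The bound on age in terms of throughput in Appendix~\ref{app:compact} is standard, see e.g.\ \cite{kadota}.

\medskip
Section~\ref{sec:model} fixes the model and Section~\ref{sec:analysis} contains the analysis. Section~\ref{sec:num} compares the constants with those of \cite{YU}, and Section~\ref{sec:concl} concludes.

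\section{System Model}\label{sec:model}

There are $n\ge2$ sources, an integer threshold $\Gamma\ge1$ and a transmission probability $\tau\in(0,1)$. Source $i$ has age $A_i[t]\in\{1,2,\dots\}$ in slot $t$, and is \textit{active} if $A_i[t]\ge\Gamma$. Active sources transmit independently with probability $\tau$, and the others are silent. A source \textit{succeeds} if it transmits alone. Its age in the next slot is then $1$. All other ages increase by one. Put
\[
L=\Gamma-1,\qquad q_m=\tau(1-\tau)^{m-1},\qquad \sigma_m=mq_m .
\]
With $m$ active sources, a given one succeeds with probability $q_m$, and the slot carries a success with probability $\sigma_m$.

The age vector is a Markov chain. From any state, with probability at least $(1-\tau)^{nL}q_n^n$, there are $L$ silent slots after which sources $1,\dots,n$ succeed in turn. This leads to the fixed state $(n,\dots,1)$. Hence the chain has a unique steady state, and time averages converge almost surely to steady state means. We work in steady state, and write $A$ for the age of source $1$ and $M$ for the number of active sources. The long term average AoI of every source is $\Delta=\E A$.

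\section{Problem Definition and Analysis}\label{sec:analysis}

Let $\Delta_n^*$ be the infimum of $\Delta$ over all $\Gamma$ and $\tau$. We call a sequence $(\Gamma_n,\tau_n)$ \textit{asymptotically optimal} if its AoI is $\Delta_n^*+o(n)$. Such sequences exist, and any sequence of exact minimizers is one. Our goal is to find the limits of $\Delta_n^*/n$, $\Gamma_n/n$ and $n\tau_n$.

\subsection{Steady State Solution}

\begin{lemma}\label{lem:law}
The probabilities $P_m=\Pr(M=m)$ satisfy
\begin{equation}\label{eq:law}
P_m=P_n\binom{L}{n-m}u_m,\qquad u_m=\prod_{i=m+1}^{n}\frac{\sigma_i}{1-\sigma_{i-1}},\qquad 0\le m\le n .
\end{equation}
\end{lemma}

\begin{proof}
If $L=0$ then $M=n$. Otherwise, record the last $L$ slots as a binary word, oldest first, with a $1$ for each success. The ones correspond bijectively to the inactive sources. So the word is a Markov chain: a word with $n-m$ ones drops its first letter and appends a $1$ with probability $\sigma_m$, and a $0$ otherwise. Its steady state is unique, since every word leads to the zero word.

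Give weight $u_m$ to each word with $n-m$ ones, and set $u_{-1}=\sigma_{-1}=0$. Let $y$ have length $L-1$ and $n-m$ ones. The words $0y$ and $1y$, of weights $u_m$ and $u_{m-1}$, move only to $y0$ or $y1$, and no other word moves there. The weight entering $y1$ is $u_m\sigma_m+u_{m-1}\sigma_{m-1}=u_{m-1}$, and the remaining weight $u_m$ enters $y0$. The weights are thus stationary, and counting words gives (\ref{eq:law}).
\end{proof}

\subsection{Age Balance}

Let $B=(A-L)^+$, which is positive exactly when source $1$ is active. By symmetry, this has probability $p=\E M/n$.

\begin{lemma}\label{lem:age}
For all $n$, $\Gamma$ and $\tau$,
\begin{enumerate}[(i)]
\item $\Delta=\frac12L(1+p)+\frac12(1-p)+\E B$,
\item $\E B^2\le 2/q_n^2$,
\item $\E[Bq_M]=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An age below $\Gamma$ always increases by one, so the ages $1,\dots,L$ are equally likely. Hence $\E\min(A,L)=(1-p)(L+1)/2+pL$, and $A=\min(A,L)+B$.

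(ii) If $B>b$, then source $1$ was active without success in each of the last $b$ slots. Whatever the past, an active source succeeds with probability at least $q_n$. So $\E B^2\le\sum_{b\ge0}(2b+1)(1-q_n)^b\le2/q_n^2$.

(iii) On every sample path,
\[
B[t+1]=B[t]-B[t]\,\mathbf 1\{\text{source 1 succeeds at }t\}+\mathbf 1\{\text{source 1 is active at }t+1\}.
\]
Take expectations and cancel $\E B[t+1]=\E B[t]$, which is finite by (ii).
\end{proof}

\subsection{Large network asymptotics}

Let $H(y)=-y\ln y-(1-y)\ln(1-y)$, and define
\[
\ell(y)=H'(y)=\ln\frac{1-y}{y},\qquad S(v)=ve^{-v},\qquad \psi(v)=\ell(S(v)).
\]
For $r\ge0$ and $\alpha>0$, consider the continuous functions
\[
\Phi_r(x)=rH\Big(\frac{1-x}{r}\Big)-\int_x^1\psi(\alpha y)\,dy,
\qquad
D_r(x)=\frac{r(1+x)}{2}+\frac{xe^{\alpha x}}{\alpha}
\]
on $K=[(1-r)^+,1]$. For $r=0$ we have $K=\{1\}$ and put $\Phi_0(1)=0$. Let $k_-$ and $k_+$ be the smallest and the largest global maximizer of $\Phi_r$. For $r>0$, the derivative
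\begin{equation}\label{eq:f}
f(x)=\Phi_r'(x)=\psi(\alpha x)-\ell\Big(\frac{1-x}{r}\Big)
\end{equation}
tends to $+\infty$ at the left end of $K$ and to $-\infty$ at the right end. So every maximizer $k$ is interior, and $f(k)=0$ gives
\begin{equation}\label{eq:fix}
1-k=rS(\alpha k).
\end{equation}

\begin{theorem}\label{thm:limit}
If $\Gamma/n\to r\in[0,\infty)$ and $n\tau\to\alpha\in(0,\infty)$ along a sequence of network sizes, then
\[
D_r(k_-)\le\liminf\frac{\Delta}{n}\le\limsup\frac{\Delta}{n}\le D_r(k_+).
\]
\end{theorem}

\begin{proof}
Uniformly in $0\le i\le n$ we have $nq_i=\alpha e^{-\alpha i/n}(1+o(1))$. Hence the logarithm of the $i$th factor in (\ref{eq:law}) is $-\psi(\alpha i/n)+o(1)$, uniformly in $1\le i\le n$. The Riemann sums of $\psi(\alpha y)$ converge, because it is $-\ln y$ plus a continuous function on $[0,1]$. Also $\ln\binom Lj=LH(j/L)+O(\ln n)$ by Stirling's formula, the first term being $0$ if $L=0$. Therefore
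\[
\frac1n\ln\frac{P_m}{P_n}\to\Phi_r(x)\qquad\text{whenever } (n-L)^+\le m\le n \text{ and } \frac mn\to x .
\]
The possible limits $x$ are exactly the points of $K$. Fix $\epsilon>0$ and let $\mathcal E$ be the event $k_--\epsilon<M/n<k_++\epsilon$. By compactness, the probabilities $P_m$ of the values excluded by $\mathcal E$ are, uniformly, exponentially smaller than $\max_mP_m$. There are at most $n+1$ of them, so $\Pr(\mathcal E)\to1$. In particular, $k_--o(1)\le p\le k_++o(1)$.

Since $nq_n\to\alpha e^{-\alpha}>0$, Lemma~\ref{lem:age}(ii) shows that $B/n$ has bounded second moment. By the Cauchy--Schwarz inequality, $\E[(B/n)\mathbf 1_{\mathcal E^c}]\to0$. As $nq_M$ is bounded, the identity $p=\E[(B/n)\,nq_M]$ of Lemma~\ref{lem:age}(iii) yields
\[
\alpha e^{-\alpha(k_++\epsilon)}\,\frac{\E B}{n}-o(1)\;\le\; p\;\le\;\alpha e^{-\alpha(k_--\epsilon)}\,\frac{\E B}{n}+o(1).
\]
Insert the bounds on $p$ and $\E B$ into Lemma~\ref{lem:age}(i), and let $\epsilon\to0$.
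\end{proof}

If $r>0$ and the maximizer $k$ is unique, (\ref{eq:fix}) turns Theorem~\ref{thm:limit} into the formula of \cite{YU},
\begin{equation}\label{eq:YU}
\lim_{n\to\infty}\frac\Delta n=r\,\frac{1+k^2}{2(1-k)} .
\end{equation}
Both of their cases are covered, since the integral of $f$ between two peaks is the difference of the corresponding values of $\Phi_r$.

\subsection{Optimal average AoI in the large network limit}

To optimize, we describe an operating point by the load $G=\alpha k$, the parameter $\alpha$, and a variable $s$ that stands for the logarithm of the throughput.

\begin{deftn}
For a triple $z=(G,\alpha,s)$ with $0<G<\alpha$ and $s\le\ln S(G)$, put
\begin{gather*}
k=\frac G\alpha,\qquad r=(1-k)e^{-s},\qquad C(z)=\frac{1+k^2}{2e^{s}},\\
W_T(z)=\int_0^T\Big[\psi\big((1-t)G+t\alpha\big)-\ell\big((1-t)e^s\big)\Big]dt .
\end{gather*}
The triple is \textit{admissible} if $W_T(z)\le0$ for all $T\in[0,1]$, and \textit{tight} if $s=\ln S(G)$.
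\end{deftn}

Substituting $x=k+(1-k)t$ in (\ref{eq:f}) gives $(1-k)W_T(z)=\Phi_r(k+(1-k)T)-\Phi_r(k)$. So admissibility means that $\Phi_r(x)\le\Phi_r(k)$ for all $x\in[k,1]$. Moreover,
\begin{equation}\label{eq:DC}
D_r(k)=\frac{1-k^2}{2e^s}+\frac{k^2}{S(G)}\le C(z),\qquad\text{with equality if $z$ is tight.}
\end{equation}
The reason for these coordinates is that each $W_T$ is convex, which gives the second of the next two lemmas.

\begin{lemma}\label{lem:compact}
If $\Delta\le3n/2$ along a sequence of network sizes, then $\Gamma/n$ is bounded and $n\tau$ stays in a compact subset of $(0,\infty)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:compact}.
\end{proof}

\begin{lemma}\label{lem:opt}
The infimum $C^*$ of $C$ over admissible triples is less than $1.41682$. At most one tight admissible triple attains it, and such a triple has $2.202<r<2.205$, $4.677<\alpha<4.682$ and $C>1.41681$.
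\end{lemma}
\begin{proof}
See Appendix~\ref{app:opt}.
\end{proof}

\begin{theorem}\label{thm:main}
There are constants $r^*$ and $\alpha^*$ such that every asymptotically optimal sequence satisfies
\[
\lim_{n\to\infty}\frac{\Gamma_n}{n}=r^*\in(2.202,\,2.205),\qquad
\lim_{n\to\infty}n\tau_n=\alpha^*\in(4.677,\,4.682).
\]
The optimal AoI satisfies
\[
\lim_{n\to\infty}\frac{\Delta_n^*}{n}=C^*\in(1.41681,\,1.41682).
\]
\end{theorem}

\begin{proof}
Let $z$ be admissible and $r'>r$. The derivative (\ref{eq:f}) is strictly decreasing in $r$, so $\Phi_{r'}(x)<\Phi_{r'}(k)$ for $x>k$. Thus all maximizers of $\Phi_{r'}$ are at most $k$. As $D_{r'}$ is increasing, Theorem~\ref{thm:limit} with $\Gamma=\lceil r'n\rceil$ and $\tau=\alpha/n$ gives $\limsup\Delta_n^*/n\le D_{r'}(k)$. Let $r'\downarrow r$, use (\ref{eq:DC}), and take the infimum over $z$:
\begin{equation}\label{eq:upper}
\limsup\Delta_n^*/n\le C^*<3/2 .
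\end{equation}

Now take any subsequence of an asymptotically optimal sequence. By Lemma~\ref{lem:compact}, it has a further subsequence on which $\Gamma_n/n\to r\in[0,\infty)$ and $n\tau_n\to\alpha\in(0,\infty)$. Along it, $\liminf\Delta_n^*/n\ge D_r(k_-)$ by Theorem~\ref{thm:limit}. Since $D_0(1)=e^\alpha/\alpha\ge e$, (\ref{eq:upper}) forces $r>0$. By (\ref{eq:fix}), the tight triple $z=(\alpha k_-,\alpha,\ln S(\alpha k_-))$ has this same $r$. It is admissible because $k_-$ maximizes $\Phi_r$. Hence, along the further subsequence,
\[
C^*\le C(z)=D_r(k_-)\le\liminf\Delta_n^*/n\le\limsup\Delta_n^*/n\le C^* .
\]
So $z$ is the unique triple of Lemma~\ref{lem:opt}. The limits therefore do not depend on the subsequence, and they obey the stated bounds.
\end{proof}

\section{Numerical Results and Discussion}\label{sec:num}

The constants of Theorem~\ref{thm:main} compare with those of \cite{YU} as follows.
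\[
\begin{array}{|l|c|c|c|}\hline
 & \Gamma/n & n\tau & \Delta/n\\ \hline
\text{Numerical search in \cite{YU}} & 2.21 & 4.69 & 1.4169\\ \hline
\text{Proved bounds} & (2.202,\,2.205) & (4.677,\,4.682) & (1.41681,\,1.41682)\\ \hline
\end{array}
\]
The first row must therefore be read as an approximation to the optimum. A numerical evaluation, which none of our proofs uses, explains the difference. At $(r,\alpha)=(2.21,4.69)$, the function $\Phi_r$ has peaks near $0.1915$ and $0.8156$, and the first is higher by about $7\cdot10^{-6}$. Formula (\ref{eq:YU}) then gives $1.416853$, which rounds to $1.4169$. So the parameters of \cite{YU} achieve the AoI reported there, and miss the optimal slope by only about $4\cdot10^{-5}$.

\section{Conclusion and future directions}\label{sec:concl}

The limiting AoI of threshold-ALOHA follows from the distribution of the number of active sources and one balance equation. Convexity then identifies the optimal parameters. Lemmas~\ref{lem:law} and~\ref{lem:age} rely on having at most one success per slot, but hardly on the form of $q_m$. This suggests a similar simplification for the mini-slotted policy of \cite{mista}. Channels that decode several packets per slot would need a substitute for Lemma~\ref{lem:law}.

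\appendices

\section{Proof of Lemma \ref{lem:compact}}\label{app:compact}

Lemma~\ref{lem:age}(i) gives $L\le2\Delta\le3n$. Each age has probability at most $\pi_1=\Pr(A=1)=\E\sigma_M/n$, so
\[
\Delta=\sum_{a\ge0}\Pr(A>a)\ge\sum_{a\ge0}(1-a\pi_1)^+\ge\frac1{2\pi_1}.
\]
Hence $n\tau\ge\E\sigma_M\ge1/3$.

Suppose that $n\tau\to\infty$ along a subsequence. Then $\delta=\max_{n/2\le i\le n}\sigma_i\le n\tau e^{-\tau(n/2-1)}\to0$. In (\ref{eq:law}), the factors with $i=1,2$ equal $\tau$ and $2\tau$. Those with $i\ge3$ are at most $2\sigma_i\le1$, since $\sigma_j\le(1-1/j)^{j-1}\le1/2$ for $j\ge2$. So for large $n$ and all $m<n/2$,
\[
P_m\le2^{3n+1}(2\delta)^{n/2}.
\]
It follows that $\E\sigma_M\le\delta+\Pr(M<n/2)\to0$, a contradiction. \qed

\section{Proof of Lemma \ref{lem:opt}}\label{app:opt}

\textit{Step 1: Convexity.} Differentiation gives
\[
\psi''(v)=\frac{e^{2v}\,(1-\chi(v))}{v^2(e^v-v)^2},\qquad \chi(v)=(v^3-2v^2+2v)e^{-v}.
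\]
Since $\chi'(v)=-(v-1)(v^2-4v+2)e^{-v}$, the maximum of $\chi$ on $(0,\infty)$ is attained at one of $2\pm\sqrt2$, where $\chi<0.8$. So $\psi$ is convex. The function
\[
-\ell((1-t)e^s)=s+\ln(1-t)-\ln(1-(1-t)e^s)
\]
is convex in $s$, and $\ln S$ is concave. Hence each $W_T$ is convex, and the admissible triples form a convex set.

\medskip
\textit{Step 2: A reference triple.} Let $G_0=0.9045$ and $h=3.8075$ exactly, and define
\[
\rho=S(G_0),\quad \eta=S(h),\quad \beta=\frac{h-G_0}{\rho-\eta},\quad \alpha_0=G_0+\beta\rho,\quad s_0=\ln\rho,\quad T_0=1-\frac\eta\rho .
\]
Here and below, computed values are correct to within one unit of the last digit shown:
\[
\rho=0.36609113,\quad \eta=0.08454028,\quad \beta=10.3107482,\quad \alpha_0=4.6791735,\quad T_0=0.7690731 .
\]
We claim that $z_0=(G_0,\alpha_0,s_0)$ is admissible. Put $v=(1-t)G_0+t\alpha_0$, so that $t=T_0$ corresponds to $v=h$. The integrand of $W_T(z_0)$ is $\ell(S(v))-\ell(\lambda(v))$, where $\lambda(v)=(\alpha_0-v)/\beta$ is the line that meets $S$ at $G_0$ and $h$.

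The function $S-\lambda$ has at most three zeros, because $S''$ has only one. Its derivative $S'+1/\beta$ is positive at $G_0<1$, and also at $h$, where $S'>-0.07$. So its signs on $(G_0,\alpha_0)$ are $+,-,+$, with the last change at $h$. Since $\ell$ is decreasing, the integrand has signs $-,+,-$, and $W_T(z_0)\le\max\{0,W_{T_0}(z_0)\}$ for all $T$.

It remains to evaluate
\[
\beta\rho\,W_{T_0}(z_0)=I-\beta\big(H(\rho)-H(\eta)\big),\qquad I=\int_{G_0}^h\psi(v)\,dv .
\]
Integrating $\psi(v)=v-\ln v-\sum_{j\ge1}S(v)^j/j$ term by term gives
\[
I=\bigg[\frac{v^2}2+v-v\ln v+\sum_{j\ge1}\frac{j!\,e^{-jv}}{j^{\,j+2}}\sum_{i=0}^j\frac{(jv)^i}{i!}\bigg]_{v=G_0}^{v=h}.
\]
Keeping the terms $j\le12$ gives $3.7852740$. As $S\le e^{-1}$, the truncation error is at most $(h-G_0)\sum_{j>12}e^{-j}/j<10^{-6}$. Also $\beta(H(\rho)-H(\eta))=3.7853013$. Therefore
\begin{equation}\label{eq:W0}
-3\cdot10^{-5}<\beta\rho\,W_{T_0}(z_0)<0 .
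\end{equation}
So $z_0$ is admissible, and $C^*\le C(z_0)=1.4168141<1.41682$.

\medskip
\textit{Step 3: Location of a minimizer.} Write $\beta\rho\,\nabla W_{T_0}(z_0)=(w_1,w_2,w_3)$. Differentiating under the integral sign and integrating by parts, we get
\begin{align*}
w_2&=T_0\,\psi(h)-I/(\beta\rho)=0.829276,\\
w_1&=\psi(h)-\psi(G_0)-w_2=1.003899,\\
w_3&=\beta\ln\frac{1-\eta}{1-\rho}=3.789418 .
\end{align*}
Let $z=(G,\alpha,s)$ be tight and admissible with $C(z)=C^*$. The convex function $W_{T_0}$ lies above its tangent plane at $z_0$, and $W_{T_0}(z)\le0$. So (\ref{eq:W0}) gives
\begin{equation}\label{eq:plane}
w_1(G-G_0)+w_2(\alpha-\alpha_0)+w_3(s-s_0)\le3\cdot10^{-5}.
\end{equation}
Put $x=G/G_0$ and $\kappa=2G_0^2/(\alpha_0^2+G_0^2)=0.0720405$. The function $\ln(1+k^2)$ is convex in $\ln k$, with slope $\kappa$ at $k=G_0/\alpha_0$. Together with $\ln(\alpha/\alpha_0)\le(\alpha-\alpha_0)/\alpha_0$, this gives
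\begin{equation}\label{eq:cost}
0\ge\ln\frac{C(z)}{C(z_0)}\ge\kappa\Big(\ln x-\frac{\alpha-\alpha_0}{\alpha_0}\Big)-(s-s_0).
\end{equation}
By tightness, $s-s_0=\ln x-G_0(x-1)$. Eliminating $\alpha$ by (\ref{eq:plane}), we obtain
\begin{equation}\label{eq:one}
0\ge\ln\frac{C(z)}{C(z_0)}\ge a(x-1)-b\ln x-5.6\cdot10^{-7},
\end{equation}
where, with $\theta=\kappa/(\alpha_0w_2)=0.018566$,
\[
a=G_0\big(1+\theta(w_1-w_3)\big)=0.857724,\qquad b=1-\kappa-\theta w_3=0.857607 .
\]
The right side of (\ref{eq:one}) is convex in $x$. It is negative at $G=G_0$, and exceeds $10^{-7}$ at $G=0.9032$ and at $G=0.9056$. Hence
\[
0.9032<G<0.9056 .
\]
On this interval the right side of (\ref{eq:one}) is at least $(a-b)(x-1)-5.6\cdot10^{-7}>-10^{-6}$, so $C(z)>1.41681$.

With $s=\ln G-G$, (\ref{eq:plane}) is an upper bound and (\ref{eq:cost}) is a lower bound on $\alpha$. Both bounds decrease in $G$ on this interval, since $1-G>\kappa$. The upper bound at $G=0.9032$ is $4.6814$, and the lower bound at $G=0.9056$ is $4.6774$. So $4.677<\alpha<4.682$.

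Finally, $r=(1-G/\alpha)/S(G)$ decreases in $G$ and increases in $\alpha$ on the rectangle $R=[0.9032,0.9056]\times[4.677,4.682]$. Its extreme values there are $2.20240$ and $2.20492$, so $2.202<r<2.205$.

\medskip
\textit{Step 4: Uniqueness.} For tight triples, $\ln(2C)=\ln(1+G^2/\alpha^2)+G-\ln G$. On $R$ this decreases strictly in $\alpha$. It also decreases strictly in $G$, because $2k^2/(1+k^2)<0.08<1-G$. Two distinct tight minimizers can therefore be labelled so that $G_1<G_2$ and $\alpha_1>\alpha_2$, and then $k_1<k_2$. Their midpoint is admissible by Step 1, and has
\[
s=\frac{s_1+s_2}2,\qquad k=\frac{\alpha_1k_1+\alpha_2k_2}{\alpha_1+\alpha_2}<\frac{k_1+k_2}2 .
\]
Since $\ln(1+k^2)$ is increasing and convex on $[0,1]$, the midpoint has $C<C^*$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{kaul} S. Kaul, R. Yates, and M. Gruteser, ``Real-time status: How often should one update?'' in \emph{Proc. IEEE INFOCOM}, 2012.

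\bibitem{yates} R. D. Yates and S. K. Kaul, ``Status updates over unreliable multiaccess channels,'' in \emph{Proc. IEEE ISIT}, 2017.

\bibitem{atabay} D. C. Atabay, E. Uysal, and O. Kaya, ``Improving age of information in random access channels,'' in \emph{Proc. IEEE INFOCOM Workshops}, 2020.

\bibitem{YU} O. T. Yavascan and E. Uysal, ``Analysis of slotted ALOHA with an age threshold,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 39, 2021. arXiv:2007.09197.

\bibitem{mista} M. Ahmetoglu, O. T. Yavascan, and E. Uysal, ``MiSTA: An age-optimized slotted ALOHA protocol,'' arXiv:2105.05129, 2021.

\bibitem{chen20} H. Chen, Y. Gu, and S.-C. Liew, ``Age-of-information dependent random access for massive IoT networks,'' in \emph{Proc. IEEE INFOCOM Workshops}, 2020.

\bibitem{chen26} Y. Chen, S. Fan, Z. Zhao, I-H. Hou, and I. Kadota, ``Analysis and optimization of age of information in large-scale random access networks,'' arXiv:2610.27612, 2026.

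\bibitem{miyazawa} M. Miyazawa, ``Rate conservation laws: A survey,'' \emph{Queueing Systems}, vol. 15, 1994.

\bibitem{shs} R. D. Yates and S. K. Kaul, ``The age of information: Real-time status updating by multiple sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 3, 2019.

\bibitem{posner} M. Posner and B. Bernholtz, ``Closed finite queuing networks with time lags,'' \emph{Operations Research}, vol. 16, no. 5, 1968.

\bibitem{kadota} I. Kadota, A. Sinha, E. Uysal-Biyikoglu, R. Singh, and E. Modiano, ``Scheduling policies for minimizing age of information in broadcast wireless networks,'' \emph{IEEE/ACM Trans. Netw.}, vol. 26, no. 6, 2018.

\end{thebibliography}
\end{document}
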